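# A short proof that hereditarily large ℓ₁-index does not force an ℓ₁ spreading model

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each countable ordinal $\xi$, Argyros, Manoussakis and Pelczar constructed a reflexive space with no $\ell_1$ spreading model, all of whose subspaces have Bourgain $\ell_1$-index greater than $\omega^\xi$. Its dual has the corresponding properties for $c_0$. We give a short proof of this theorem. Our space is an Odell–Schlumprecht space in which the outer $\ell_2$-norm is replaced by the norm of one of Szlenk's reflexive spaces. A single recursive inequality both excludes $\ell_1$ spreading models and produces the trees. The space also has a subsymmetric basis.

## 1. Introduction

Spaces are real, and subspaces are closed and infinite-dimensional.

A *tree* is a set of nonempty finite sequences that is closed under taking nonempty initial segments. The *order* of a well-founded tree is the ordinal number of steps needed to empty it by deleting all maximal nodes at each step, with intersections taken at limit steps. The *$\ell_1$-index* of a space is the supremum, over all $C$, of the orders of trees whose nodes are normalized sequences $(x_1,\dots,x_k)$ that are $C$-equivalent to the unit vector basis of $\ell_1^k$. The *$c_0$-index* is defined in the same way with $\ell_\infty^k$.

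A sequence $(x_i)$ *generates an $\ell_p$ spreading model* (a $c_0$ spreading model if $p=\infty$) if, for some $C$ and all scalars $c_i$,
$$C^{-1}\|(c_i)_{i\in F}\|_p\le\Big\|\sum_{i\in F}c_ix_i\Big\|\le C\|(c_i)_{i\in F}\|_p\qquad\text{whenever }\#F\le\min F .$$

**Theorem.** *For every countable ordinal $\xi$ there is a reflexive space $X$ with a 1-unconditional, 1-subsymmetric basis such that:*

- **(a)** *every subspace of $X$ has $\ell_1$-index greater than $\omega^\xi$;*
- **(b)** *every subspace of $X^*$ has $c_0$-index greater than $\omega^\xi$;*
- **(c)** *$X$ admits no $\ell_1$ spreading model, and indeed no $\ell_p$ or $c_0$ spreading model;*
- **(d)** *$X^*$ admits no $c_0$ spreading model.*

### Previous work

Without the unconditionality and subsymmetry of the basis, this is the main theorem of Argyros, Manoussakis and Pelczar [AMP]. Their proof occupies Sections 4–13 of that paper. It builds a James-tree-like ground set with a coding function, and excludes $\ell_1$ spreading models from the ground space by a Ramsey argument. It then forms a mixed Tsirelson extension with "attractor" functionals, using a second coding, and estimates it through an auxiliary space and a basic inequality. The required space is a quotient of this extension.

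Argyros, Georgiou, Manoussakis and Motakis [AGMM, Introduction] state a related result from a companion work. For $1<p<\infty$ and infinite $\xi$, it gives a reflexive hereditarily indecomposable space with $\ell_p$ as its uniformly unique joint spreading model and with $\ell_1$-trees of order $\omega^\xi$ in every subspace. That construction also uses attractors. I know of no earlier proof of the theorem of [AMP] that avoids them.

The first space with no $\ell_p$ or $c_0$ spreading model is due to Odell and Schlumprecht [OS]. Its implicit norm is an $\ell_2$-sum of weighted norms of Schlumprecht's type [Sch]. The variants in [AMP] and [AB] keep this $\ell_2$-sum and insert extra structure through a ground set.

### What is new

As in the ground set of [AMP], we arrange the weights in a well-founded tree, with $\ell_1$ behaviour along branches and $\ell_2$ behaviour across them. There are two new points.

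1. The tree goes directly into the outer norm of the Odell–Schlumprecht equation. It then acts in every subspace, so nothing has to be transferred there.
2. The only substantial upper estimate is proved by a scalar recursion, inequality (7) below.

The proof uses no ground set, coding, attractors, tree analysis of functionals, basic inequality or quotient. It also yields a subsymmetric basis. The separate results on hereditarily indecomposable spaces in [AMP] and [AGMM] are not addressed here.

The other ideas are classical. The spaces of Section 2 are essentially Szlenk's [Sz]. Implicit norms go back to Figiel and Johnson [FJ], Lemma 3 is James's blocking argument [J], and averaging $\ell_1$-averages of increasing length comes from [Sch] and [GM]. We prove everything we need, apart from elementary functional analysis and two textbook facts:

- A space with a shrinking, boundedly complete basis is reflexive, and the coordinate functionals form a basis of its dual [LT, 1.b.1 and 1.b.5].
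- Every subspace of a space with a basis contains a subspace isomorphic to a block subspace [LT, 1.a.11].

### Notation

Nonzero finitely supported vectors are *successive*, written $y_1<y_2<\cdots$, if $\max\operatorname{supp}y_r<\min\operatorname{supp}y_{r+1}$ for all $r$. A *block sequence* is an infinite successive sequence, and a *block subspace* is its closed span. The restriction of $x$ to a set $I$ is $Ix$, and $B_X$ is the closed unit ball of $X$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For a bounded real function $\varphi$ on $\mathbb N^N$ write
$$\operatorname{Lim}\varphi=\lim_{i_1\to\mathcal U}\cdots\lim_{i_N\to\mathcal U}\varphi(i_1,\dots,i_N).$$
This is the limit along an ultrafilter on $\mathbb N^N$ that contains $\{m<i_1<\dots<i_N\}$ for every $m$. It preserves inequalities and commutes with finite sums, finite maxima and square roots. Variables on which $\varphi$ does not depend may be omitted.

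## 2. The outer norm

For countable ordinals $\alpha$ define
$$E_0=\{0\},\qquad E_{\alpha+1}=\mathbb R\oplus_1E_\alpha,\qquad E_\alpha=\Big(\sum_{\beta<\alpha}E_\beta\Big)_{\ell_2}\quad(\alpha\text{ a limit}).$$
By induction, $E_\alpha$ is reflexive and the unit vectors of the copies of $\mathbb R$ form a normalized 1-unconditional basis. This basis is infinite when $\alpha\ge\omega$. We need two familiar features of these spaces.

**Lemma 1.**

(i) *There is a tree $\mathcal T_\alpha$ of order $\alpha$ each of whose nodes is a sequence of basis vectors of $E_\alpha$ isometrically equivalent to the unit vector basis of some $\ell_1^k$.*

(ii) *If $(w_i)\subset E_\alpha$ is bounded and tends weakly to $0$ along $\mathcal U$, then for every $N$*
$$\operatorname{Lim}\|w_{i_1}+\dots+w_{i_N}\|^2\le N\lim_{i\to\mathcal U}\|w_i\|^2 .$$

*Proof.* (i) Let $\mathcal T_0=\emptyset$. If $u$ is the new basis vector of $E_{\alpha+1}$, let $\mathcal T_{\alpha+1}$ consist of $(u)$ and all concatenations $(u,t)$ with $t\in\mathcal T_\alpha$. After $\alpha$ deletion steps exactly the node $(u)$ remains, so the order is $\alpha+1$. At a limit ordinal take the disjoint union of the earlier trees. Its order is the supremum of their orders.

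(ii) We use induction on $\alpha$. The case $\alpha=0$ is trivial. At a successor step the new coordinate of $w_i$ tends to $0$ along $\mathcal U$, so it affects neither side.

At a limit step, enumerate the summands and write $w_i=(w_i^m)_{m\ge1}$. Put $b_i=(\|w_i^m\|)_m\in\ell_2$, and let $b$ be the weak limit of $(b_i)$ along $\mathcal U$. Let $R_M$ delete the first $M$ coordinates in $\ell_2$. The triangle inequality in the summands with $m>M$ gives
$$\Big\|\sum_{k=1}^Nw_{i_k}\Big\|^2\le\sum_{m\le M}\Big\|\sum_{k=1}^Nw_{i_k}^m\Big\|^2+\sum_{k=1}^N\|R_Mb_{i_k}\|_2^2+\sum_{k\ne l}\langle R_Mb_{i_k},R_Mb_{i_l}\rangle .$$
Apply $\operatorname{Lim}$, using the inductive hypothesis in the first $M$ summands. We get
$$\operatorname{Lim}\Big\|\sum_{k=1}^Nw_{i_k}\Big\|^2\le N\lim_{i\to\mathcal U}\|w_i\|^2+N(N-1)\|R_Mb\|_2^2 .$$
Now let $M\to\infty$. ∎

## 3. The space

Fix an infinite countable ordinal $\alpha>\omega^\xi$. Put $E=E_\alpha$ and enumerate its basis as $(u_j)_{j\ge3}$. We start at $3$ so that $\sum_j2^{-j}=\frac14$. Put $n_j=8^{j!}$ for $j\ge2$. Then
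$$n_j=n_{j-1}^{\,j}\quad\text{and}\quad n_{j-1}\ge4^j\qquad(j\ge3).\tag{1}$$

Given a norm $\|\cdot\|$ on $c_{00}$, set
$$|x|_n=\max\Big\{\sum_{r=1}^k\|I_rx\|:\ k\le n,\ I_1<\dots<I_k\text{ intervals}\Big\},\qquad \Phi x=\sum_{j\ge3}2^{-j}|x|_{n_j}u_j\in E .$$
Our space $X$ is the completion of $c_{00}$ under a norm satisfying
$$\|x\|=\max\{\|x\|_\infty,\ \|\Phi x\|_E\}.\tag{2}$$

To construct this norm, start with $\|\cdot\|_\infty$ and iterate the right side of (2). The iterates are 1-unconditional norms, invariant under spreading of the coordinates. They increase and are bounded by $\|\cdot\|_1$. At every stage $|x|_n\le\|x\|_1$, so the limit norm satisfies (2) by dominated convergence. The unit vectors therefore form a normalized, 1-unconditional, 1-subsymmetric basis of $X$.

The map $\Phi$ is not linear, but $0\le\Phi(x+y)\le\Phi x+\Phi y$ coordinatewise.

Suppose that $k\le n_j$, that $y_1<\dots<y_k$ in $X$, and that $h_1<\dots<h_k$ in $B_{X^*}$. Choosing successive intervals that contain the supports gives
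$$\sum_{r=1}^k\|y_r\|\le2^j\Big\|\sum_{r=1}^ky_r\Big\|,\tag{3}$$
$$\Big|2^{-j}\sum_{r=1}^kh_r(x)\Big|\le(\Phi x)_j\le\|x\|\qquad(x\in c_{00}).\tag{4}$$

For arbitrary $k,n$ and $y_1<\dots<y_k$ we also have
$$|y_1+\dots+y_k|_n\le(k+n)\max_r\|y_r\|.\tag{5}$$
Indeed, take at most $n$ successive intervals $I_s$. The map $(r,s)\mapsto r+s$ is injective on the pairs with $I_sy_r\ne0$, so there are at most $k+n$ such pairs.

## 4. The main estimate

**Lemma 2.** *Let $(x_i)$ be a block sequence in $B_X$, and put*
$$a(N)=\frac1N\operatorname{Lim}\|x_{i_1}+\dots+x_{i_N}\| .$$

(i) *We have $a(n_j)\to0$ as $j\to\infty$.*

(ii) *If each $x_i$ is the average of $i$ successive vectors of $B_X$, then $a(n_j)\le9\cdot2^{-j}$ for all $j\ge3$.*

*Proof.* Since $E$ is reflexive and $\|\Phi x_i\|_E\le1$, the sequence $(\Phi x_i)$ has a weak limit $v\in B_E$ along $\mathcal U$. Write $\Phi x_i=v+w_i$, so that $\|w_i\|_E\le2$. Let $Q_j$ be the coordinate projection of $E$ onto the closed span of $(u_k)_{k\ge j}$. We claim that
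$$a(n_j)\le5\cdot2^{-j}+2\|Q_jv\|_E .\tag{6}$$

This gives (i), since $Q_jv\to0$. In case (ii), inequality (5) gives $|x_i|_{n_k}\le1+n_k/i$. Hence $0\le v_k\le2^{-k}$ for all $k$, so $\|Q_jv\|_E\le2\cdot2^{-j}$. Thus (6) gives (ii) as well.

To prove (6), fix $j\ge3$ and $L\ge1$, and put $d=n_{j-1}$ and $N=dL$. For $i_1<\dots<i_N$ write
$$x=x_{i_1}+\dots+x_{i_N}=y_1+\dots+y_d,$$
where each $y_r$ is the sum of $L$ consecutive terms. By (5), the coordinates of $\Phi x$ below $j$ satisfy
$$\|\Phi x-Q_j\Phi x\|_E\le\sum_{3\le k<j}2^{-k}|x|_{n_k}\le\frac14|x|_d\le\frac d2\max_r\|y_r\| .$$
For the remaining coordinates we use $0\le\Phi x\le\sum_k\Phi x_{i_k}=Nv+\sum_kw_{i_k}$, which gives
$$\|Q_j\Phi x\|_E\le N\|Q_jv\|_E+\Big\|\sum_{k=1}^Nw_{i_k}\Big\|_E .$$

Add these two estimates and apply $\operatorname{Lim}$. Since $\operatorname{Lim}\|y_r\|=L\,a(L)$ for each $r$, Lemma 1(ii) yields
$$\operatorname{Lim}\|\Phi x\|_E\le\frac N2a(L)+N\|Q_jv\|_E+2\sqrt N .$$
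The right side is at least $1$, and $\|x\|_\infty\le1$. By (2), it therefore also bounds $\operatorname{Lim}\|x\|=N\,a(N)$. Dividing by $N$ and using $N\ge d\ge4^j$, we obtain
$$a(dL)\le\tfrac12a(L)+\|Q_jv\|_E+2\cdot2^{-j}.\tag{7}$$

Start from $a(1)\le1$ and apply (7) with $L=1,d,\dots,d^{j-1}$. Since $d^j=n_j$, we get
$$a(n_j)\le2^{-j}+2\big(\|Q_jv\|_E+2\cdot2^{-j}\big),$$
which is (6). ∎

## 5. Reflexivity and spreading models

**Reflexivity.** If the basis were not boundedly complete, some block sequence with norms bounded below would have bounded partial sums. This contradicts (3), because $2^{-j}n_j\to\infty$.

If the basis were not shrinking, there would be $f\in B_{X^*}$, $c>0$ and a block sequence $(x_i)$ in $B_X$ with $f(x_i)\ge c$ for all $i$. Then $a(N)\ge c$ for all $N$, contrary to Lemma 2(i).

So $X$ is reflexive, and the coordinate functionals form a 1-unconditional basis of $X^*$.

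**Reduction to block sequences.** Suppose that a sequence $(x_i)$ in $X$ or $X^*$ generates an $\ell_p$ spreading model with constant $C$, where $1\le p\le\infty$. Pass to a coordinatewise convergent subsequence. The differences $x_{2i+1}-x_{2i}$ generate an $\ell_p$ spreading model with constant $2C$ and tend to $0$ coordinatewise. Hence there are a subsequence $(d_i)$ of these differences and a block sequence $(d_i')$ with $\sum_i\|d_i-d_i'\|<1/(4C)$. Then $(d_i')$ also generates an $\ell_p$ spreading model. It thus suffices to consider block sequences.

**Proof of (c).** Lemma 2(i), applied after scaling the sequence into $B_X$, excludes $p=1$. If $1<p\le\infty$ and a block sequence generates an $\ell_p$ spreading model with constant $C$, then (3) gives $n_j\le C^22^jn_j^{1/p}$ for all $j$. This is false for large $j$, since $n_j=8^{j!}$.

**Proof of (d).** Suppose that a block sequence $(f_i)$ in $X^*$ generates a $c_0$ spreading model with constant $C$. Choose $x_i\in B_X$ supported in $\operatorname{supp}f_i$ with $f_i(x_i)\ge1/C$. If $\#F\le\min F$, testing against $\sum_{i\in F}f_i$ gives $\|\sum_{i\in F}x_i\|\ge\#F/C^2$. So $a(N)\ge C^{-2}$ for all $N$, contrary to Lemma 2(i).

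## 6. Trees in every subspace

**Lemma 3.** *Let $W$ be a block subspace of $X$ or of $X^*$. There are finite sets $S_1<S_2<\cdots$, and $x_i\in B_X$ and $f_i\in B_{X^*}$ supported in $S_i$, such that:*

- *$x_i$ is the average of $i$ successive vectors of $B_X$, and $f_i(x_i)\ge\frac12$;*
- *all $x_i$ lie in $W$ if $W\subset X$, and all $f_i$ lie in $W$ if $W\subset X^*$.*

*Proof.* Given $N$, we find one such pair $(x,f)$, with $x$ an average of length $N$ and with both supports inside that of a finitely supported element of $W$. Doing this for $N=1,2,\dots$ in successive tails of $W$ proves the lemma. Choose $j\ge3$ with $N\le n_{j-1}$, so that $N^j\le n_j$ by (1).

*Case $W\subset X$.* There are $y_1<\dots<y_N$ in $W$ with
$$\Big\|\sum_ry_r\Big\|\ge\frac N2\max_r\|y_r\| .$$
Otherwise, by induction on $s\ge1$, every sum of $N^s$ successive unit vectors of $W$ would have norm less than $(N/2)^s$. For $s=j$ this contradicts (3). Scale so that $\max_r\|y_r\|=1$, and put $x=\frac1N\sum_ry_r$. Take $f\in B_{X^*}$ supported in $\operatorname{supp}x$ with $f(x)=\|x\|\ge\frac12$.

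*Case $W\subset X^*$.* There are $h_1<\dots<h_N$ in $W$ with
$$\Big\|\sum_rh_r\Big\|\le2\min_r\|h_r\| .$$
Otherwise, by induction on $s\ge1$, every sum of $N^s$ successive unit vectors of $W$ would have norm greater than $2^s$. For $s=j$ this contradicts (4). Scale so that $\min_r\|h_r\|=1$, and choose $y_r\in B_X$ supported in $\operatorname{supp}h_r$ with $h_r(y_r)\ge1$. Put $f=\frac12\sum_rh_r$ and $x=\frac1N\sum_ry_r$. ∎

**Proof of (a) and (b).** Both indices are isomorphic invariants, and they cannot increase on passing to a subspace. So it suffices to treat a block subspace $W$ of $X$ or of $X^*$.

Take $(x_i)$ and $(f_i)$ from Lemma 3. By Lemma 2(ii), we can choose sets $F_3<F_4<\cdots$ with
$$\#F_j=n_j\qquad\text{and}\qquad\Big\|\sum_{i\in F_j}x_i\Big\|\le10\cdot2^{-j}n_j .$$
Put
$$z_j=\frac{2^j}{n_j}\sum_{i\in F_j}x_i,\qquad g_j=2^{-j}\sum_{i\in F_j}f_i .$$
Then
$$\|z_j\|\le10,\qquad g_j(z_j)\ge\tfrac12,\qquad g_j(z_k)=0\quad(j\ne k).\tag{8}$$

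Let $A$ be the set of indices $j$ such that $u_j$ occurs in a given node of $\mathcal T_\alpha$. By (4) and Lemma 1(i), every $x\in c_{00}$ satisfies
$$\sum_{j\in A}|g_j(x)|\le\sum_{j\in A}(\Phi x)_j=\Big\|\sum_{j\in A}(\Phi x)_ju_j\Big\|_E\le\|\Phi x\|_E\le\|x\| .\tag{9}$$
From (8) and (9) we obtain, for all scalars $(c_j)_{j\in A}$,
$$\frac12\sum_{j\in A}|c_j|\le\Big\|\sum_{j\in A}c_jz_j\Big\|\le10\sum_{j\in A}|c_j|$$
and
$$\frac1{20}\max_{j\in A}|c_j|\le\Big\|\sum_{j\in A}c_jg_j\Big\|\le\max_{j\in A}|c_j| .$$

If $W\subset X$, the injection $u_j\mapsto z_j/\|z_j\|$ therefore carries $\mathcal T_\alpha$ to an $\ell_1$-tree in $W$ with constant $20$. If $W\subset X^*$, the injection $u_j\mapsto g_j/\|g_j\|$ carries it to a $c_0$-tree in $W$ with constant $20$. In both cases the tree has order $\alpha>\omega^\xi$. This completes the proof of the Theorem. ∎

## References

[AB] S. A. Argyros and K. Beanland, *On spaces admitting no $\ell_p$ or $c_0$ spreading model*, arXiv:1111.4714.

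[AGMM] S. A. Argyros, A. Georgiou, A. Manoussakis and P. Motakis, *The complete separation of the two finer asymptotic $\ell_p$ structures for $1\le p<\infty$*, arXiv:2106.12323.

[AMP] S. A. Argyros, A. Manoussakis and A. M. Pelczar, *On the hereditary proximity to $\ell_1$*, arXiv:0907.4317. Statements and section numbers refer to the July 2009 version.

[FJ] T. Figiel and W. B. Johnson, *A uniformly convex Banach space which contains no $\ell_p$*, Compositio Math. 29 (1974), 179–190.

[GM] W. T. Gowers and B. Maurey, *The unconditional basic sequence problem*, J. Amer. Math. Soc. 6 (1993), 851–874.

[J] R. C. James, *Uniformly non-square Banach spaces*, Ann. of Math. 80 (1964), 542–550.

[LT] J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces I*, Springer, 1977.

[OS] E. Odell and Th. Schlumprecht, *On the richness of the set of p's in Krivine's theorem*, Oper. Theory Adv. Appl. 77, Birkhäuser, 1995, 177–198. See also arXiv:math/9308205.

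[Sch] Th. Schlumprecht, *An arbitrarily distortable Banach space*, Israel J. Math. 76 (1991), 81–95.

[Sz] W. Szlenk, *The non-existence of a separable reflexive Banach space universal for all separable reflexive Banach spaces*, Studia Math. 30 (1968), 53–61.
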